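# An elementary proof that Coxeter groups are thick or relatively hyperbolic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Behrstock, Caprace, Hagen and Sisto proved that every finitely generated Coxeter group is either strongly algebraically thick or hyperbolic relative to an explicit minimal family of thick parabolic subgroups. Their proof rests on Caprace's criterion for relative hyperbolicity, and hence on the theory of flats in the Davis complex. We give a short direct proof, for all Coxeter groups, which includes the needed direction of that criterion. It consists of a pigeonhole argument in the root system, followed by counting walls in the Cayley graph.

## 1. Introduction

Let $(W,S)$ be a Coxeter system with $S$ finite. For $K\subseteq S$, put $W_K=\langle K\rangle$, and let $K^\perp$ be the set of elements of $S\setminus K$ that commute with all of $K$. The set $K$ is *spherical* if $W_K$ is finite, and *irreducible* if its Coxeter diagram is connected.

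Let $\mathbb T$ be the smallest family of subsets of $S$ with the following properties.

- **(T1)** $\mathbb T$ contains every irreducible affine set with at least three elements, and every union $K\cup L$ of irreducible non-spherical sets with $L\subseteq K^\perp$.
- **(T2)** If $J\in\mathbb T$, $s\in S\setminus J$ and $J\cap\{s\}^\perp$ is non-spherical, then $J\cup\{s\}\in\mathbb T$.
- **(T3)** If $J,J'\in\mathbb T$ and $J\cap J'$ is non-spherical, then $J\cup J'\in\mathbb T$.

Throughout, *thick* means strongly algebraically thick. The definition is recalled in Section 5.

**Theorem A** (Behrstock–Caprace–Hagen–Sisto [BHS]). *Let $\mathcal J$ be the set of maximal members of $\mathbb T$.*

1. *The group $W_J$ is thick for every $J\in\mathbb T$.*
2. *If $S\notin\mathbb T$, then $W$ is hyperbolic relative to $\{W_J:J\in\mathcal J\}$. This structure is minimal: in any relatively hyperbolic structure on $W$, each $W_J$ is conjugate into a peripheral subgroup.*
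3. *The following are equivalent: $S\in\mathbb T$; $W$ is thick; $W$ is not hyperbolic relative to any family of proper subgroups.*
4. *A right-angled Coxeter group is thick if and only if its defining graph can be built from 4-cycles by two operations. The first cones off an induced subgraph that is not a clique. The second glues two graphs along a common induced subgraph that is not a clique, and adds any edges between the two remaining parts.*

This comprises Theorems I, II, VII and VIII of [BHS]. The difficulty lies in the next statement, which [BHS] quotes.

**Theorem B** (Caprace [C2, Theorem A′], sufficiency). *Let $\mathcal J$ be a family of subsets of $S$ such that:*

- **(R1)** *every set listed in (T1) is contained in a member of $\mathcal J$;*
- **(R2)** *distinct members of $\mathcal J$ have spherical intersection;*
- **(R3)** *if $K\subseteq J\in\mathcal J$ and $K$ is irreducible and non-spherical, then $K^\perp\subseteq J$.*

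*Then $W$ is hyperbolic relative to $\{W_J:J\in\mathcal J\}$.*

The case $\mathcal J=\emptyset$ is the hard direction of Moussong's hyperbolicity criterion [M].

### Previous proofs

Caprace's proof uses Moussong's CAT(0) metric, the Caprace–Haglund analysis of flats [CH], Krammer's work on abelian subgroups [K], and the isolated subspaces theorem of [HK].

For right-angled groups, Genevois [G] gave a direct proof using disc diagrams and flat rectangles in CAT(0) cube complexes. Russell [R] gave another using hierarchical hyperbolicity.

For general Coxeter groups, Cashen, Chu and Tao recently proved that coning off the wide parabolic subcomplexes of the Davis complex gives a hyperbolic space [CCT1], and they constructed hierarchical structures [CCT2]. Their work builds on Caprace's theorems about grids of walls [C1].

### What is new

The theorems are known. The contribution is the proof of Theorem B in Sections 3 and 4, which uses only the textbook facts in Section 2. It needs none of the results just listed. It also uses no CAT(0) geometry, cube complexes, disc diagrams, asymptotic cones, parabolic closures or classification of diagrams. Hyperbolicity is checked from Gromov's four-point definition, with explicit constants.

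The key step is as follows. Among sufficiently many walls crossed by a geodesic, the pigeonhole principle finds two non-crossing ones whose roots $\alpha,\alpha'$ have the same inner product with the root of every wall that crosses the whole family. All those roots are therefore orthogonal to $\alpha-\alpha'$. After moving this vector to a position of least height, one reads off from the diagram a parabolic subgroup containing them.

Section 5 deduces Theorem A from Theorem B. That deduction essentially follows [BHS] and [BDM], and is included for completeness. It quotes two general facts about relatively hyperbolic groups, which serve only to prove minimality and that thick groups are not relatively hyperbolic.

### Sources of ideas

Proposition 1 is a variant of the grid lemmas of Caprace and Caprace–Marquis [C1, CM]. The use of finitely many inner products comes from Brink–Howlett [BH]; compare also [NR]. Step 2 of its proof reproves the fact that $\alpha-\alpha'$ lies, up to sign, in the imaginary cone; see Fu [F] and Dyer [Dy]. Deducing fineness from a bound on shared walls follows Genevois [G].

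## 2. Standard facts

See [H, Chapters 5 and 6] and [BB, Chapters 1, 2 and 4].

**Roots.** Let $V$ be the real vector space with basis $(\alpha_s)_{s\in S}$ and symmetric bilinear form $B(\alpha_s,\alpha_t)=-\cos(\pi/m_{st})$. For $s\ne t$ this number is nonpositive, and it vanishes exactly when $s$ and $t$ commute. The formula $sv=v-2B(v,\alpha_s)\alpha_s$ realizes $W$ as a discrete subgroup of $GL(V)$ preserving $B$.

A set $K\subseteq S$ is spherical exactly when $B$ is positive definite on the span of $\{\alpha_s:s\in K\}$. An irreducible non-spherical set is affine exactly when $B$ is positive semidefinite there.

For $v=\sum v_s\alpha_s$, the *height* is $\operatorname{ht}v=\sum v_s$ and the *support* is $\{s:v_s\ne0\}$. The *roots* are the vectors $w\alpha_s$. Every root is positive (all coefficients are $\ge0$) or negative (all are $\le0$). The only positive root that $s$ makes negative is $\alpha_s$. The roots supported in $K$ are exactly the roots of $(W_K,K)$. In particular, the support of a root is irreducible.

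Only finitely many positive roots have height below a given bound, since their reflections lie in a compact subset of $GL(V)$.

**Walls.** Let $X$ be the Cayley graph of $(W,S)$, with metric $d$. The *sign of a root $\alpha$ at $x\in W$* is the sign of $x^{-1}\alpha$. The *wall* of $\pm\alpha$ is the partition of $W$ into two sides according to this sign. The ends of an edge are separated by exactly one wall, and a geodesic passes through each wall at most once. So $d(x,y)$ is the number of walls separating $x$ from $y$. By the deletion condition, any word can be turned into a reduced word for the same element by deleting letters.

A wall *cuts* a set if the set meets both its sides. The walls cutting $W_K$ are those whose roots are supported in $K$. Two walls *cross* if all four intersections of their sides are nonempty. Call a set of walls *collinear* if there are two vertices that all of them separate.

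**Gates.** Every coset $P=gW_K$ is convex in $X$. Each $x\in W$ has a unique nearest point $x'\in P$, and $d(x,p)=d(x,x')+d(x',p)$ for all $p\in P$. Hence a wall separating $x$ from $x'$ separates $x$ from all of $P$.

**Pairs of roots** [BB, §4.5]. If $|B(\alpha,\beta)|<1$, the reflections in the roots $\alpha,\beta$ generate a finite group. Every finite subgroup is conjugate into a finite $W_K$. Therefore the set
$$C=\{B(\alpha,\beta):\alpha,\beta\text{ roots}\}\cap(-1,1)$$
is finite.

If $B(\alpha,\beta)\le-1$ and $\beta\ne-\alpha$, then infinitely many roots are nonnegative combinations of $\alpha$ and $\beta$. Only finitely many walls separate two vertices, so:
$$\text{if $\alpha,\beta$ are both positive at $x$ and both negative at $y$, then }B(\alpha,\beta)>-1.\tag{1}$$
Applying this to $\alpha,\pm\beta$ shows that $B(\alpha,\beta)\in C$ whenever the walls of $\alpha$ and $\beta$ cross.

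**The constant $N$.** Put $\kappa=(|C|+1)^{|S|}$. Fix an integer $N\ge\kappa^2$ such that no finite $W_K$ has more than $N$ positive roots.

## 3. Walls that cross many walls

In this section and the next, $\mathcal J$ satisfies (R1)–(R3). The cosets $gW_J$ with $J\in\mathcal J$ are called *peripheral*. A set of walls is *small* if it has at most $N$ elements, or if all its walls cut a common peripheral coset.

**Proposition 1.** *Let $A$ be a collinear set of more than $N$ walls. Let $A^\times$ be the set of walls that cross every wall of $A$.*

*(a) The set $A^\times$ is small.*

*(b) If every wall of $A$ cuts a given peripheral coset $P$, then so does every wall of $A^\times$.*

*Proof.* For (a), put $I=S$. For (b), translate so that $P=W_I$ with $I\in\mathcal J$. In both cases all walls of $A$ cut $W_I$. Let $Y$ be the set of roots of the walls of $A^\times$.

**Step 1: pigeonhole.** *There are roots $\alpha,\alpha'$ of distinct walls of $A$ with $B(\alpha,\alpha')\ge1$ and $B(\alpha-\alpha',\beta)=0$ for all $\beta\in Y$.*

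For any set $E\subseteq V$, at most $\kappa$ functions $E\to C\cup\{1\}$ are restrictions of linear forms. Indeed, such a function is determined by its values on a maximal linearly independent subset of $E$.

Suppose the walls of $A$ separate $x$ from $y$, and represent each by its root that is positive at $x$. For each such root $\alpha$, the function $B(\alpha,\cdot)$ maps $Y$ into $C$. Since $|A|>\kappa^2$, some set $R$ of more than $\kappa$ of these roots gives a single function on $Y$.

Suppose that $B(\alpha,\alpha')<1$ for all distinct $\alpha,\alpha'\in R$. By (1), each $B(\alpha,\cdot)$ with $\alpha\in R$ then maps $R$ into $C\cup\{1\}$, and takes the value $1$ only at $\alpha$. This gives more than $\kappa$ distinct functions on $R$, a contradiction.

**Step 2: minimize height.** The wall of $\alpha$ separates the ends of some edge in $W_I$, and $\alpha'$ has the same sign at both ends. So $\alpha$ and $\alpha'$ have opposite signs at some $w\in W_I$. After exchanging their names if necessary, $\alpha$ and $\gamma=-\alpha'$ are both positive at $w$.

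Among the $w\in W_I$ at which both are positive, choose one minimizing $\operatorname{ht}w^{-1}(\alpha+\gamma)$. Translate everything by $w^{-1}$, which preserves $W_I$. Now $\alpha$ and $\gamma$ are positive roots supported in $I$, and $B(\alpha,\gamma)\le-1$. Put $\delta=\alpha+\gamma$. We claim that
$$B(\delta,\alpha_s)\le0\quad\text{for all }s\in S.\tag{2}$$

- If $s\notin I$, this holds because $s$ is outside the support of $\delta$.
- If $\alpha_s\in\{\alpha,\gamma\}$, then $B(\delta,\alpha_s)=1+B(\alpha,\gamma)\le0$.
- Otherwise $s\in I$, and $s\alpha$ and $s\gamma$ are positive. Minimality gives $\operatorname{ht}\delta\le\operatorname{ht}s\delta=\operatorname{ht}\delta-2B(\delta,\alpha_s)$.

**Step 3: read off the supports.** Let $K\subseteq I$ be the support of $\delta$. It is irreducible, because $\alpha$ and $\gamma$ have irreducible supports and $B(\alpha,\gamma)\ne0$. It is non-spherical, because $B(\delta,\delta)\le0$. Put
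$$Z=\{s\in S:B(\delta,\alpha_s)=0\}.$$
An element of $Z\setminus K$ commutes with all of $K$, so $Z\subseteq K\cup K^\perp$. For a positive root $\beta\in Y$, Step 1 gives
$$0=B(\delta,\beta)=\sum_s\beta_sB(\delta,\alpha_s).$$
By (2), every term vanishes. Thus *every root in $Y$ is supported in $Z$.*

If $K\subseteq J$ for some $J\in\mathcal J$, then $Z\subseteq J$ by (R3), and every wall of $A^\times$ cuts $W_J$. This proves (b), with $J=I$. It also proves (a) unless $K$ lies in no member of $\mathcal J$.

**Step 4: the remaining case.** Suppose that $K$ lies in no member of $\mathcal J$. By (R1), $K^\perp$ is spherical, and if $|K|\ge3$ then $K$ is not affine. We show that all of $Y$ is supported in one spherical set, so that $|A^\times|\le N$.

If $|K|=2$, then $W_K$ is infinite dihedral, and any two of its roots have inner product $\pm1$. Each $\beta\in Y$ satisfies $|B(\alpha,\beta)|<1$, so it is not supported in $K$. Its support is an irreducible subset of $K\cup K^\perp$, and hence lies in $K^\perp$.

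If $|K|\ge3$, we use the classical Perron–Frobenius computation. Write a vector supported in $K\cap Z$ as $v=\sum_{s\in K}u_s\delta_s\alpha_s$, where $u_s=0$ for $s\notin Z$. Expanding the squares shows that
$$B(v,v)=\sum_{s\in K}u_s^2\,\delta_s\,B(\delta,\alpha_s)-\frac12\sum_{s,t\in K}B(\alpha_s,\alpha_t)\,\delta_s\delta_t\,(u_s-u_t)^2 .$$
The first sum is zero. Hence $B(v,v)\ge0$, and since $K$ is irreducible, equality forces $u$ to be constant on $K$.

If $K\subseteq Z$, this would make $K$ affine. So some $s\in K$ lies outside $Z$, and equality forces $u=0$. Thus $K\cap Z$ is spherical. So is $(K\cap Z)\cup K^\perp$, which contains $Z$. ∎

## 4. Proof of Theorem B

Form the coned-off graph $\widehat X$ from $X$ by adding, for each peripheral coset $P$, a vertex $v_P$ joined to every element of $P$. Give all edges length one, and write $\hat d$ for the metric.

Relative hyperbolicity means that $\widehat X$ is Gromov hyperbolic and *fine*: each edge lies in only finitely many embedded cycles of any given length. See [Bo], and see [Hr] for the equivalence with the other usual definitions, including Farb's definition with bounded coset penetration.

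### Fineness

**Lemma 2.** *If $P\ne Q$ are peripheral cosets, then a collinear set of walls cutting both has at most $N$ elements.*

*Proof.* Let $A$ be such a set. If $P$ and $Q$ meet, translate so that $P=W_J$ and $Q=W_{J'}$, with $J\ne J'$. The roots of $A$ are supported in $J\cap J'$, which is spherical by (R2). So $|A|\le N$.

Otherwise, choose $p\in P$ and $q\in Q$ at minimal distance, and a wall separating them. By the gate property, this wall has $P$ on one side and $Q$ on the other. So it crosses every wall of $A$ and does not cut $P$. Proposition 1(b) gives $|A|\le N$. ∎

Consider an embedded cycle of length $\ell$ in $\widehat X$ that passes through $x,v_P,y$ consecutively. The walls separating $x$ from $y$ are collinear and cut $P$. The rest of the cycle goes from $x$ to $y$ in at most $\ell$ steps. Each step is an edge of $X$ or a passage through some $v_Q$ with $Q\ne P$.

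Every wall separating $x$ from $y$ separates the ends of some step. By Lemma 2, each step accounts for at most $N$ of these walls. Hence $d(x,y)\le N\ell$.

It follows that the elements of $W$ on any embedded cycle of length $\ell$ form a set of $d$-diameter at most $N\ell^2$. Every edge of $\widehat X$ has an end in $W$, balls in $X$ are finite, and each element of $W$ lies in finitely many peripheral cosets. So $\widehat X$ is fine.

### Hyperbolicity

Put $h=6N+12$.

**Lemma 3.** *If the walls separating $x,y\in W$ are covered by three small sets, then $\hat d(x,y)\le h$.*

*Proof.* Let $\sigma$ be a geodesic of $X$ from $x$ to $y$, and let $P$ be a peripheral coset. Call an edge of $\sigma$ a *$P$-edge* if its wall cuts $P$. We claim that a vertex $v$ of $\sigma$ with more than $N$ $P$-edges on each side lies in $P$.

If not, some wall $M$ separates $v$ from $P$. As $\sigma$ passes through $M$ at most once, one of the two halves into which $v$ divides $\sigma$ is entirely separated from $P$ by $M$. More than $N$ walls cut both this half and $P$. They are collinear, and $M$ crosses them all. Since $M$ does not cut $P$, this contradicts Proposition 1(b).

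Thus all but at most $2N+2$ of the $P$-edges lie on a single subpath contained in $P$. By hypothesis, $\sigma$ is therefore covered by at most $3(2N+2)$ edges and at most three subpaths whose vertex sets have $\hat d$-diameter at most $2$. ∎

**Lemma 4.** *In a geodesic triangle of $X$, every vertex of one side is within $\hat d$-distance $h$ of a vertex of one of the other two sides.*

*Proof.* Write $\mathcal W(ab\,|\,ce)$ for the set of walls with $a,b$ on one side and $c,e$ on the other, and similarly for fewer points. Such sets are collinear. Every wall of $\mathcal W(ab\,|\,ce)$ crosses every wall of $\mathcal W(ac\,|\,be)$, since the four points lie in the four intersections of their sides. So Proposition 1(a) gives:
$$\text{if }|\mathcal W(ac\,|\,be)|\le|\mathcal W(ab\,|\,ce)|,\text{ then }\mathcal W(ac\,|\,be)\text{ is small.}\tag{3}$$

Let $x,y,z\in W$ be the corners, and let $m$ be a vertex of the side $xy$. No wall separates $m$ from both $x$ and $y$. Hence
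$$\mathcal W(xz\,|\,m)=\mathcal W(xz\,|\,my),\qquad \mathcal W(yz\,|\,m)=\mathcal W(xm\,|\,zy).$$
By (3), one of these sets is small. Exchanging $x$ and $y$ if necessary, assume that $\mathcal W(xz\,|\,m)$ is small.

Since $|\mathcal W(x\,|\,mz)|\le d(x,z)$, the side $xz$ has a vertex $m'$ at distance $|\mathcal W(x\,|\,mz)|$ from $x$. The sets $\mathcal W(x\,|\,mz)$ and $\mathcal W(x\,|\,m'z)$ then have the same size. So do their two set differences, which are
$$\mathcal W(xm'\,|\,mz)\quad\text{and}\quad\mathcal W(xm\,|\,m'z).$$
By (3), both differences are small.

Now take a wall separating $m$ from $m'$. If it separates $x$ from $z$, it lies in one of the two differences. If not, then $x,m',z$ are on the same side of it, so it lies in $\mathcal W(xz\,|\,m)$. Lemma 3 gives $\hat d(m,m')\le h$. ∎

**Lemma 5.** *Any $x,y\in W$ are joined by a geodesic $[x,y]$ of $X$ whose vertices $m$ all satisfy*
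$$\hat d(x,m)+\hat d(m,y)\le\hat d(x,y)+2.\tag{4}$$

*Proof.* A geodesic of $\widehat X$ expresses $x^{-1}y$ as a product of blocks of total cost $\hat d(x,y)$. Here a block is either one letter, of cost $1$, or a word in a single $J\in\mathcal J$, of cost $2$. Delete letters until the whole word is reduced. This does not increase the cost. Cutting the reduced word at any point splits at most one block, which increases the cost by at most $2$. ∎

The usual argument now gives the four-point condition. Fix geodesics $[x,y]=[y,x]$ as in Lemma 5. For a base point $p\in W$, put
$$\langle x,y\rangle=\tfrac12\bigl(\hat d(p,x)+\hat d(p,y)-\hat d(x,y)\bigr),\qquad D(x,y)=\min_{m\in[x,y]}\hat d(p,m).$$
By (4) and the triangle inequality, $\langle x,y\rangle\le D(x,y)+1$.

For a reverse bound, let $m$ be the last vertex of $[x,y]$ within $\hat d$-distance $h$ of $[p,x]$. Either $m=y$, or Lemma 4 puts the next vertex within $h$ of $[p,y]$. So $m$ is within $h+1$ of both $[p,x]$ and $[p,y]$. Applying (4) to these two geodesics gives
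$$\hat d(p,m)+\hat d(m,x)\le\hat d(p,x)+2h+4,$$
$$\hat d(p,m)+\hat d(m,y)\le\hat d(p,y)+2h+4.$$
Adding these, we get $D(x,y)\le\langle x,y\rangle+2h+4$. Using Lemma 4 once more, for all $x,y,z\in W$,
$$\min\{\langle x,z\rangle,\langle z,y\rangle\}\le\min\{D(x,z),D(z,y)\}+1\le D(x,y)+h+1\le\langle x,y\rangle+3h+5.$$

So $(W,\hat d)$ is hyperbolic. Every point of $\widehat X$ is within distance $1$ of $W$, so $\widehat X$ is hyperbolic too. This proves Theorem B. ∎

## 5. Proof of Theorem A

We recall the definition used in [BHS]. An infinite finitely generated group is *thick of order $0$*, or *wide*, if none of its asymptotic cones has a cut point. A finitely generated group is *thick of order at most $k\ge1$* if it has a finite family $\mathcal H$ of subgroups, each thick of order at most $k-1$, such that:

- the members of $\mathcal H$ generate a subgroup of finite index;
- any two members are linked by a chain in $\mathcal H$ in which the intersection of consecutive terms is infinite and has a path-connected bounded neighbourhood;
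- any two points of a member $H$ are joined by a uniform quasi-geodesic in a uniform neighbourhood of $H$.

An infinite finitely generated intersection meets the requirement in the second condition. The third condition implies that the members of $\mathcal H$ are undistorted.

**Proof of part 1.** We induct on the construction of $\mathbb T$.

In case (T1), the group is virtually $\mathbb Z^k$ with $k\ge2$, or is a product of two infinite groups. Its asymptotic cones are bi-Lipschitz to products of two nontrivial geodesic spaces, so it is wide.

In case (T2), take $\mathcal H=\{W_J,\,sW_Js\}$. The subgroup they generate is normalized by $s$ and contains $J$, so it has index at most $2$ in $W_{J\cup\{s\}}$. Their intersection contains the infinite group $W_{J\cap\{s\}^\perp}$. It is finitely generated, because an intersection of parabolic subgroups is parabolic [Da, Lemma 5.3.6]. Finally, $W_J$ is convex, and $sW_Js$ is at Hausdorff distance at most $1$ from the convex set $sW_J$.

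In case (T3), take $\mathcal H=\{W_J,W_{J'}\}$. These subgroups are convex and generate $W_{J\cup J'}$. They meet in the infinite finitely generated group $W_{J\cap J'}$. ∎

The next lemma is due to Behrstock–Druţu–Mosher [BDM]. We derive it from two general facts about a finitely generated relatively hyperbolic group $G$.

- **(i)** An infinite subgroup of $G$ stabilizes at most one peripheral coset. This is almost malnormality [O, Proposition 2.36].
- **(ii)** The image of a quasi-isometric embedding of a wide group in $G$ lies in a bounded neighbourhood of a peripheral coset [DS, Theorem 1.7].

**Lemma 6.** *Every undistorted thick subgroup $H\le G$ stabilizes a peripheral coset. That is, it is conjugate into a peripheral subgroup.*

*Proof.* It suffices to find a finite-index subgroup $H_0\le H$ stabilizing a peripheral coset $P$. Indeed, for $g\in H$, the infinite group $H_0\cap gH_0g^{-1}$ then stabilizes $P$ and $gP$, so $gP=P$ by (i).

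If $H$ is wide, take $P$ from (ii). All the cosets $g^{-1}P$ with $g\in H$ meet a fixed ball about the identity. So the $H$-orbit of $P$ is finite, as required.

Otherwise, by induction on the order, each member of the family $\mathcal H$ for $H$ stabilizes a peripheral coset. By (i) and the chain condition, they all stabilize the same one. They generate a finite-index subgroup of $H$. ∎

**Proof of part 2.** The maximal members of $\mathbb T$ satisfy (R1) by (T1). They satisfy (R2) by (T3) and maximality, and (R3) by (T2) and maximality. So Theorem B applies. Each $W_J$ is thick and convex, so Lemma 6 gives minimality. ∎

**Proof of part 3.** If $S\in\mathbb T$, then $W$ is thick by part 1. If $W$ is thick, Lemma 6 with $H=G=W$ shows that it is not hyperbolic relative to proper subgroups. If $S\notin\mathbb T$, then $W$ is hyperbolic relative to proper subgroups by part 2. ∎

**Proof of part 4.** In a right-angled system, the spherical sets are the cliques of the defining graph. So (T2) and (T3) are the two stated operations. By part 3, it remains to show that (T1) can be replaced by its special case of induced 4-cycles.

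An irreducible set with at least three elements contains distinct $s,t,u$ with $m_{st}=m_{tu}=\infty$. The vector $v=\alpha_s+\alpha_t+\alpha_u$ has $B(v,v)\le-1$, so the set is not affine. Every set in (T1) therefore spans a join of two non-cliques.

Choose a non-adjacent pair in each factor of this join. The two pairs span an induced 4-cycle. Every other vertex of the join is adjacent to both vertices of one pair, so these vertices can be added one at a time by (T2). ∎
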